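# The Cost of Accuracy in Optimizing One-Way LOCC Measurements over Separable States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best separable state problem asks for the largest probability with which a bipartite measurement accepts an unentangled state. For one-way LOCC measurements on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, Brandão, Christandl and Yard approximate this value within $\varepsilon$ in time $\exp(O(\log d_A\log d_B/\varepsilon^2))$. We consider whether this exponent, and in particular its quadratic dependence on $1/\varepsilon$, can be improved. We give an unconditional reduction from approximating the spectral norm of an $N\times N\times N$ tensor within a constant factor to instances with $\log d_A\log d_B/\varepsilon^2=O(N\log^2N)$. Under the hardness conjecture for tensor PCA, or a weaker worst-case assumption, the exponent is therefore optimal up to lower-order factors, in all three parameters at once. For local dimension $d$, the complexity is $\exp(\min\{d,(\log d/\varepsilon)^2\}^{1\pm o(1)})$ at all accuracies from a small constant down to inverse polynomial. The same lower bound holds for finding entanglement witnesses.

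**Keywords:** best separable state, one-way LOCC, tensor spectral norm, tensor PCA.

## 1. Introduction

Maximizing a linear function over separable states is a basic task in quantum information. It gives the acceptance probability of a proof system with two unentangled provers, the energy of a mean-field Hamiltonian, and the threshold of an entanglement witness [14]. No quasi-polynomial algorithm is known for general measurements, even at constant accuracy. The best-known tractable class consists of *one-way LOCC* measurements, in which Alice measures her system and sends the outcome to Bob, who then measures his. For this class, Brandão, Christandl and Yard [5] showed that additive error $\varepsilon$ can be reached in time $2^{O(\Lambda)}$, where
$$\Lambda=\Lambda(d_A,d_B,\varepsilon):=\frac{\log d_A\,\log d_B}{\varepsilon^2}.$$

Algorithms for this problem fall into two families. The first uses semidefinite hierarchies, analyzed through the monogamy of entanglement [5, 6, 9]. The second enumerates a net obtained by sampling [7]. Both pay $1/\varepsilon^2$ in the exponent, the first through Pinsker's inequality and the second through a matrix Hoeffding bound. These analyses show that the quadratic cost is sufficient. They leave open whether it is necessary, and we know of no published lower bound that matches them.

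In this paper we show that it is necessary, provided that approximating the spectral norm of a 3-tensor takes nearly exponential time. Our contributions are the following.

1. We embed every $N\times D\times D$ tensor $T$ of spectral norm at most one in a one-way LOCC measurement. For any $a,b$ with $ab\le N$, the local dimensions are at most $(N+1)^a$ and $(2D)^b$. The optimal bias on separable states is a known multiple of $\|T\|$, of order $\sqrt{ab/N}\,\|T\|$, up to an arbitrarily small relative error (Theorem 1).

2. We deduce that the spectral norm can be approximated by solving instances with $\Lambda=O(N\log N\log D)$ (Theorem 2). This budget can be divided among $d_A$, $d_B$ and $\varepsilon$ in essentially any way. Theorems 1 and 2 are unconditional.

3. Under the tensor PCA conjecture, or a weaker worst-case assumption, we rule out time $2^{\Lambda^{1-\gamma}}$ for every $\gamma>0$ (Corollary 1). This determines the complexity for equal local dimensions (Corollary 2), and it extends to the search for entanglement witnesses (Corollary 3).

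Section 2 defines the problem, the assumptions and the measurements. Section 3 states the results and compares them with earlier work. Section 4 discusses their limitations. Appendix A collects facts about Gaussian space, and Appendices B–E contain the proofs.

### 1.1 Notation

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm and $\mathrm i$ for the imaginary unit. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ denotes the Frobenius norm.

A tensor $T\in\mathbb R^{N\times D\times D}$ has slices $T_1,\dots,T_N\in\mathbb R^{D\times D}$. We put $T(z)=\sum_jz_jT_j$ for $z\in\mathbb R^N$. The *spectral norm* of $T$ is
$$\|T\|=\max_{\|z\|=1}\|T(z)\|.$$
Replacing each slice by $\begin{pmatrix}0&T_j\\T_j^\top&0\end{pmatrix}$ makes the slices symmetric, doubles $D$ and preserves $\|T\|$. A *$(1+\delta)$-approximation* of $\|T\|$ is a number in $[\|T\|/(1+\delta),\|T\|]$.

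Algorithms are classical and randomized, with success probability at least $2/3$. Exponential running times are stated up to a factor polynomial in the input length.

## 2. Setup

### 2.1 Motivation and background

For a Hermitian operator $H$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, let
$$h(H)=\max_{\|x\|=\|y\|=1}\langle x\otimes y,\,H(x\otimes y)\rangle .$$
This is also the maximum of $\operatorname{tr}(H\sigma)$ over separable states $\sigma$. We call $H$ a *one-way LOCC observable* if
$$H=\sum_lX_l\otimes Y_l,\qquad X_l\succeq0,\quad\sum_lX_l=I,\quad -I\preceq Y_l\preceq I. \tag{1}$$
The operators $M=(I+H)/2$ are exactly the accepting operators of one-way LOCC measurements, and $h(M)=(1+h(H))/2$.

The problem $\mathrm{BSS}(d_A,d_B,\varepsilon)$ is to approximate $h(H)$ within additive error $\varepsilon$. We supply the decomposition (1) as part of the input, which only strengthens a lower bound. Two running times are available:
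$$2^{O(\Lambda)}\qquad\text{and}\qquad(2/\varepsilon)^{O(\min\{d_A,d_B\})}. \tag{2}$$
The first is that of [5]. The second comes from enumerating a net on the smaller system and solving an eigenvalue problem on the other.

### 2.2 Hardness assumptions

A net on the sphere of $\mathbb R^N$ gives a constant-factor approximation of the spectral norm in time $2^{O(N)}$. The known faster algorithms lose a factor that grows with $N$ [2]. We assume that exhaustive search is nearly optimal.

**Assumption 1.** There is a $\delta\in(0,1]$ such that, for every $\gamma>0$, no algorithm computes a $(1+\delta)$-approximation of $\|T\|$ for all $T\in\mathbb Q^{N\times N\times N}$ in time $2^{N^{1-\gamma}}$.

This follows from the standard conjecture on the running time needed for tensor PCA [18, 20, 22]. Let $W$ be an $N\times N\times N$ tensor of independent standard Gaussians, and let $u$ be uniform on $\{\pm N^{-1/2}\}^N$.

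**Assumption 2 (tensor PCA).** For all constants $\lambda,\gamma>0$, no algorithm running in time $2^{N^{1-\gamma}}$ distinguishes $W/\sqrt N$ from $\lambda u^{\otimes3}+W/\sqrt N$ with error probability tending to zero.

The best known algorithms take time $\exp(\widetilde O(N/\lambda^4))$ [22]. Kunisky, Wein and Bandeira [18, Theorem 3.3] give matching evidence: the low-degree likelihood ratio stays bounded up to degree $cN/\lambda^4$.

Assumption 2 implies Assumption 1 with $\delta=1$. Indeed, $\mathbb E\|W\|\le3\sqrt N$ by the Sudakov–Fernique inequality, so Gaussian concentration gives $\|W\|/\sqrt N\le4$ with probability tending to one. For $\lambda=10$, evaluating the planted tensor at $(u,u,u)$ shows that its norm is at least $9$ with probability tending to one. A $2$-approximation separates the two cases, and its success probability can be amplified by repetition.

### 2.3 The measurements

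Throughout this subsection $T$ has symmetric slices. We start with a simple case. Let $e_0,\dots,e_N$ be the standard basis of $\mathbb C^{N+1}$, and put
$$f_{j,\pm}=\tfrac1{\sqrt2}\big(N^{-1/2}e_0\pm e_j\big),\qquad j=1,\dots,N.$$
The operators $f_{j,\pm}f_{j,\pm}^\top$ sum to the identity. Hence, if $\|T\|\le1$,
$$\sum_{j,\pm}f_{j,\pm}f_{j,\pm}^\top\otimes(\pm T_j)=\frac1{\sqrt N}\sum_j(e_0e_j^\top+e_je_0^\top)\otimes T_j \tag{3}$$
is a one-way LOCC observable. Its value is exactly $\|T\|/\sqrt N$, because the vector $(2\operatorname{Re}\bar x_0x_j)_j$ ranges over the unit ball.

The block matrix in (3) is the one used by Gurvits [12] to prove that separability is NP-hard. What matters here is that dividing by $\sqrt N$ is enough to make it one-way LOCC. This handles $\varepsilon\approx d^{-1/2}$. For the other regimes we amplify the bias on both sides.

Fix $\eta\in(0,1]$ and positive integers $a,b$ with $ab\le N$. Let $m=\lceil4/\eta\rceil$, and define
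$$(k,\kappa)=\begin{cases}(a,\,2\sqrt a),&a\ge m^2,\\(1,\,1),&a<m^2,\end{cases}\qquad \tau=\frac{\eta}{14\sqrt{bN}},\qquad\theta=\tau b\kappa .$$
Since $\kappa\ge\sqrt k\ge\sqrt a/m$ and $m\le5/\eta$, we have
$$\theta\ge\frac{\eta^2}{70}\sqrt{\frac{ab}N}. \tag{4}$$

#### 2.3.1 Alice's measurement

Let $z$ be a standard Gaussian vector in $\mathbb R^N$. Alice's system is the space $\mathcal P_k$ of complex polynomials in $z$ of degree at most $k$, with squared norm $\mathbb E|\psi(z)|^2$. Its dimension is $\binom{N+k}k\le(N+1)^a$.

Let $\Psi(z)$ be the real vector listing the orthonormal Hermite polynomials of degree at most $k$. Since $\mathbb E\,\Psi(z)\Psi(z)^\top=I$, these rank-one operators form a measurement with outcomes in $\mathbb R^N$. In state $\psi$, the outcome has density $|\psi|^2$ with respect to the Gaussian measure. In optical terms, this is homodyne detection of $N$ modes that hold at most $k$ photons.

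#### 2.3.2 Bob's measurement

Bob's system is $(\mathbb C^D)^{\otimes b}$. On receiving $z$, he measures
$$Y(z)=\sin(\tau S(z)),\qquad S(z)=\sum_{r=1}^bI^{\otimes(r-1)}\otimes T(z)\otimes I^{\otimes(b-r)}.$$
The resulting observable is
$$H_T=\mathbb E\big[\Psi(z)\Psi(z)^\top\otimes Y(z)\big]. \tag{5}$$
It has the form (1), with an integral in place of the sum. Lemma 3 replaces the integral by a sum of polynomially many terms.

## 3. Main results

We first explain the scale $\sqrt{ab/N}$. Suppose that $T(v)y_0=\|T\|y_0$ for unit vectors $v$ and $y_0$. With a polynomial of degree $a$, Alice can shift the mean of her outcome by about $2\sqrt a\,v$. If Bob holds $y_0^{\otimes b}$, then $S(z)$ has mean about $2\sqrt a\,b\|T\|$ and fluctuations of order at most $\sqrt{bN}$. A bounded function of $S(z)$ therefore has bias of order $\sqrt{ab/N}\,\|T\|$.

The two systems cost only $a\log(N+1)$ and $b\log D$ qubits. Setting $\varepsilon\approx\sqrt{ab/N}$ gives $\Lambda\approx N\log N\log D$, whatever the values of $a$ and $b$.

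### 3.1 The value of the measurement

The following theorem shows that this strategy works and that no other product state does noticeably better.

**Theorem 1.** *Let $T\in\mathbb R^{N\times D\times D}$ have symmetric slices, let $\eta\in(0,1]$, and let $a,b$ be positive integers with $ab\le N$. With $\theta$ and $H_T$ as in Section 2.3:*

1. *We have $0\le h(H_T)\le\theta\|T\|$.*
2. *If $\|T\|\le1$, then $h(H_T)\ge(1-\eta)\,\theta\|T\|$.*

The proof is in Appendix B. The difficulty in the upper bound is that Alice may use any polynomial, and Bob's state may be entangled across his $b$ registers. The measurement contains no test that excludes such states. Instead, we note that any state of Bob turns $Y(z)$ into an odd function of $z$ with Lipschitz constant at most $\tau b\|T\|$. The logarithmic Sobolev inequality limits how far a low-degree state of Alice can move the mean of such a function. This step is the transport–entropy argument of Bobkov and Götze [3].

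### 3.2 Running time

**Theorem 2.** *Let $c=10^{-6}$, $\delta\in(0,1]$ and $N,D\ge2$. Suppose that*
$$d_A>N,\qquad d_B\ge2D,\qquad\varepsilon\le c\delta^3,\qquad\Lambda(d_A,d_B,\varepsilon)\ge\frac{N\log N\log D}{(c\delta^3)^2}.$$
*Then a $(1+\delta)$-approximation of the spectral norm of any $T\in\mathbb Q^{N\times D\times D}$ can be computed with $O(\log(ND))$ calls to $\mathrm{BSS}(d_A,d_B,\varepsilon)$. The remaining work is polynomial in $d_A$, $d_B$, $1/\varepsilon$ and the length of $T$.*

The proof is in Appendix C.

To state the consequence for each parameter regime separately, call a set $\mathcal F$ of triples $(d_A,d_B,\varepsilon)$ *regular* if there are constants $C,\beta>0$ with the following two properties.

- All triples with $\Lambda$ sufficiently large satisfy $\min\{d_A,d_B\}\ge\Lambda/\log^2\Lambda$ and $\log(d_Ad_B)\le\Lambda^{1-\beta}$.
- Given a sufficiently large integer $x$, one can find a triple with $x\le\Lambda\le Cx$ in time $\operatorname{poly}(x)$.

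The first property excludes the cases in which the net in (2) is much faster than $2^{\Lambda}$, or in which the input is itself about that long.

**Corollary 1.** *Under Assumption 1, and hence under Assumption 2, there is an $\varepsilon_0>0$ with the following property. If $\mathcal F$ is regular, $\varepsilon\le\varepsilon_0$ throughout $\mathcal F$, and $\gamma>0$, then no algorithm solves $\mathrm{BSS}$ on $\mathcal F$ in time $2^{\Lambda^{1-\gamma}}$.*

For equal local dimensions, this matches (2) over the whole range of accuracies.

**Corollary 2.** *Suppose that Assumption 1 holds. Let $\varepsilon=\varepsilon(d)$ be computable in time $\operatorname{polylog}d$, with $d^{-O(1)}\le\varepsilon(d)\le\varepsilon_0$ and $\varepsilon(2d)\ge\Omega(\varepsilon(d))$. Put*
$$\Lambda^*=\min\{d,\ (\log d/\varepsilon)^2\}.$$
*For every $\gamma>0$, the problem $\mathrm{BSS}(d,d,\varepsilon)$ can be solved in time $2^{(\Lambda^*)^{1+\gamma}}$, and it cannot be solved in time $2^{(\Lambda^*)^{1-\gamma}}$.*

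The table lists some special cases.

| Accuracy $\varepsilon$ | Logarithm of the optimal running time |
|---|---|
| small constant | $(\log d)^{2\pm o(1)}$ |
| $(\log d)^{-s}$, $s>0$ | $(\log d)^{2+2s\pm o(1)}$ |
| $d^{-s}$, $0<s\le1/2$ | $d^{2s\pm o(1)}$ |
| $d^{-s}$, $s\ge1/2$ | $d^{1\pm o(1)}$ |

**Remark 1.** A better dependence on $\varepsilon$ cannot be bought with a larger power of $\log d$. The third row excludes time $\exp((\log d)^C/\varepsilon^{2-\gamma})$ for all constants $C$ and $\gamma>0$.

**Remark 2.** The reduction loses only two logarithmic factors. If the approximation problem in Assumption 1 needs time $2^{\Omega(N)}$, the same proof gives the lower bound $2^{\Omega(\Lambda/\log^2\Lambda)}$.

### 3.3 Entanglement witnesses

The algorithm of [5] also detects entanglement in a given state. Let $\|Z\|_{\to}$ be the supremum of $\operatorname{tr}(HZ)$ over observables of the form (1). In the problem $\mathrm{WIT}(d_A,d_B,\varepsilon)$, the input is a density matrix $\rho$, and the algorithm must do one of two things:

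- correctly declare that $\|\rho-\sigma\|_\to\le\varepsilon$ for some separable state $\sigma$; or
- output a Hermitian *witness* $Q$ with $\operatorname{tr}(Q\rho)>h(Q)$.

The semidefinite program of [5] solves this problem in time $2^{O(\Lambda)}$, with the witness supplied by the dual program.

**Corollary 3.** *Corollary 1 also holds with $\mathrm{WIT}$ in place of $\mathrm{BSS}$.*

The three corollaries are proved in Appendix D.

### 3.4 Comparison with existing results

#### 3.4.1 Gurvits [12] and Harrow and Montanaro [14]

Gurvits [12] proved that separability is NP-hard, and Gharibian [10] extended this to inverse-polynomial accuracy. These results exclude a polynomial dependence on $1/\varepsilon$, but they do not identify its power in the exponent.

Harrow and Montanaro [14], building on Aaronson et al. [1], proved a quasi-polynomial lower bound at constant accuracy under the Exponential Time Hypothesis (ETH). Harrow, Natarajan and Wu [15] gave unconditional counterparts for semidefinite relaxations. The bipartite measurements in those constant-accuracy results are not known to be one-way LOCC. The protocol of Chen and Drucker [8] uses only local measurements, but it needs a growing number of unentangled parties.

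We share with [1] the idea of amplifying a weak signal by using many copies of a short witness. Our assumption is different from ETH. In return, the hard instances are bipartite and one-way LOCC, and the lower bound has the factor $1/\varepsilon^2$.

#### 3.4.2 Jeronimo, Wu and Xu [17] and Malavolta [19]

Jeronimo, Wu and Xu [17] solve the problem for arbitrary measurements in time $\exp(\widetilde O(\sqrt d/\varepsilon))$, which is subexponential when $\varepsilon\ge d^{-1/2+\Omega(1)}$. Corollary 2 shows that this threshold cannot be lowered, even for one-way LOCC measurements. They also show that level $n$ of a symmetric-extension hierarchy can have Frobenius error of order $n^{-1/2}$. That result limits one relaxation, whereas our corollaries apply to all algorithms.

For observables of bounded Frobenius norm, constant accuracy can be reached in polynomial time [17, 19, 21]. Under Assumption 1 this does not extend to one-way LOCC observables. For general LOCC measurements, a recent preprint [23] gives time $\exp(O(\log^3d/\varepsilon^4))$ in the bipartite case. Our lower bounds apply to that larger class too.

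## 4. Discussion

We have shown that the exponent $\log d_A\log d_B/\varepsilon^2$ measures, up to logarithmic factors, the dimension of a tensor problem that fits inside a one-way LOCC measurement. A polynomial improvement of this exponent in any regular regime with $\varepsilon\le\varepsilon_0$ would give a subexponential algorithm for tensor PCA at constant signal strength.

The results have two limitations. First, the running-time lower bounds are conditional, and we do not derive Assumption 1 from ETH. Theorem 2 would turn any such derivation into an ETH lower bound with the same exponent. Second, Corollary 3 concerns algorithms that return a witness. We do not obtain the same bound for algorithms that only decide whether a state is close to separable, because the general reduction from optimization to membership loses factors of the dimension.

It would also be interesting to settle the case in which Bob's measurement may not depend on Alice's outcome. Our construction uses that dependence in an essential way, since the matrices $T(z)$ do not commute.

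## Appendix A. Gaussian space

Let $z$ be a standard Gaussian vector. We use the following standard facts; see [16] for (G1) and [4] for (G2)–(G4).

- **(G1)** The orthonormal Hermite polynomials in one variable satisfy $t\,p_j=\sqrt{j+1}\,p_{j+1}+\sqrt j\,p_{j-1}$. Every $\psi\in\mathcal P_k$ satisfies $\mathbb E\|\nabla\psi\|^2\le k\,\mathbb E|\psi|^2$. If $\psi$ is real, it also satisfies $\mathbb E\psi^4\le9^k(\mathbb E\psi^2)^2$.
- **(G2)** If $f$ is real and locally Lipschitz with $\mathbb Ef^2=1$, then $\mathbb E[f^2\ln f^2]\le2\,\mathbb E\|\nabla f\|^2$.
- **(G3)** If $F$ is $L$-Lipschitz with $\mathbb EF=0$, then $\ln\mathbb Ee^{uF}\le u^2L^2/2$ for all real $u$, and $\mathbb E[zF]=\mathbb E\nabla F$.
- **(G4)** If $q\ge0$ and $\mathbb Eq=1$, then $\mathbb E[qF]\le\mathbb E[q\ln q]+\ln\mathbb Ee^F$.

## Appendix B. Proof of Theorem 1

For unit vectors $\psi\in\mathcal P_k$ and $y\in(\mathbb C^D)^{\otimes b}$, definition (5) gives
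$$\langle\psi\otimes y,H_T(\psi\otimes y)\rangle=\mathbb E\big[|\psi(z)|^2F_y(z)\big],\qquad F_y(z):=\operatorname{Im}\langle y,e^{\mathrm i\tau S(z)}y\rangle. \tag{6}$$

### B.1 Proof of the upper bound

The function $F_y$ is odd, because $S$ is linear and the sine is odd. Taking $\psi=1$ in (6) shows that $h(H_T)\ge0$.

Hermitian matrices satisfy $\|e^{\mathrm iA}-e^{\mathrm iB}\|\le\|A-B\|$. Therefore
$$|F_y(z)-F_y(z')|\le\tau\|S(z-z')\|\le\tau b\|T\|\,\|z-z'\|.$$
By Lemma 1, the value in (6) is at most $\kappa\tau b\|T\|=\theta\|T\|$ for all $\psi$ and $y$.

### B.2 Proof of the lower bound

Let $\mu=\|T\|\le1$. Choose real unit vectors $v,y_0$ with $T(v)y_0=\mu y_0$. This is possible because the slices are symmetric and the sign of $v$ is free. Put $y=y_0^{\otimes b}$ and $A=S(v)$, so that $Ay=b\mu y$ and $\|A\|=b\mu$.

Write $z=tv+g$, where $t=\langle v,z\rangle$ and $g\sim N(0,I-vv^\top)$ are independent. Let $\varphi$ be the polynomial of Lemma 2, and take $\psi(z)=\varphi(t)$. By (6),
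$$h(H_T)\ge\mathbb E[\varphi(t)^2G(t)],\qquad G(t):=\mathbb E_gF_y(tv+g). \tag{7}$$
Since $F_y$ is odd, $G(0)=0$. We show that $G$ is nearly linear.

**Bounding the derivative:**

Write $S=S(tv+g)$. Duhamel's formula gives
$$\partial_tF_y(tv+g)=\tau\int_0^1\operatorname{Re}\big\langle e^{-\mathrm iu\tau S}y,\ A\,e^{\mathrm i(1-u)\tau S}y\big\rangle\,du .$$
For real $w$, the spectral theorem gives $\|e^{\mathrm iwS}y-y\|\le|w|\,\|Sy\|$. So the integrand differs from $\langle y,Ay\rangle=b\mu$ by at most
$$\|A\|\big(u\tau+(1-u)\tau\big)\|Sy\|=b\mu\tau\|Sy\|.$$
Averaging over $g$ yields
$$|G'(t)-\tau b\mu|\le\tau b\mu\cdot\tau\,\mathbb E_g\|S(tv+g)y\|. \tag{8}$$

**Bounding the fluctuations:**

Because $y$ is a product vector,
$$\|S(g)y\|^2=b\|T(g)y_0\|^2+b(b-1)\langle y_0,T(g)y_0\rangle^2 .$$
We have $\mathbb E\|T(g)y_0\|^2\le\mathbb E\|g\|^2\le N$. The map $g\mapsto\langle y_0,T(g)y_0\rangle$ is a linear form of norm at most one, so its second moment is at most one. Since $b\le N$, it follows that $\mathbb E\|S(g)y\|^2\le bN+b^2\le2bN$. Hence
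$$\tau\,\mathbb E_g\|S(tv+g)y\|\le\tau\big(\sqrt{2bN}+b|t|\big)=\frac\eta{14}\Big(\sqrt2+|t|\sqrt{b/N}\Big).$$
Inserting this in (8) and integrating from $0$ to $t$ gives
$$|G(t)-\tau b\mu\,t|\le\tau b\mu\,\frac\eta{14}\Big(\sqrt2\,|t|+\tfrac12t^2\sqrt{b/N}\Big). \tag{9}$$

**Combining the bounds:**

Lemma 2 gives $\mathbb E[t^2\varphi^2]\le6k$, and so $\mathbb E[|t|\varphi^2]\le\sqrt{6k}$. Also $k\sqrt{b/N}\le\sqrt k$, because $kb\le N$. The mean of the right side of (9) under the weight $\varphi^2$ is therefore at most
$$\tau b\mu\,\frac\eta{14}\big(\sqrt{12}+3\big)\sqrt k\le\frac\eta2\,\tau b\mu\kappa .$$
Lemma 2 also gives $\mathbb E[t\varphi^2]\ge(1-\eta/2)\kappa$. By (7),
$$h(H_T)\ge(1-\eta)\,\tau b\kappa\mu=(1-\eta)\,\theta\|T\|.\qquad\square$$

## Appendix C. Proof of Theorem 2

We may assume that $T\ne0$. We symmetrize its slices, so that they have size $2D$, and we take $\eta=\delta/4$.

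**Choosing the parameters:**

Let
$$a_1=\Big\lfloor\frac{\log d_A}{\log(N+1)}\Big\rfloor,\qquad b_1=\Big\lfloor\frac{\log d_B}{\log(2D)}\Big\rfloor .$$
Both are at least one. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, and since $N+1\le N^2$ and $2D\le D^2$,
$$a_1b_1\ge\frac{\log d_A\log d_B}{16\log N\log D}\ge N\Big(\frac\varepsilon{4c\delta^3}\Big)^2 .$$

If $a_1b_1\le N$, take $(a,b)=(a_1,b_1)$. Otherwise, repeatedly subtract one from a factor that exceeds one, until the product is at most $N$. Each step at most halves the product, so we end with $N/2\le ab\le N$. In both cases $\sqrt{ab/N}\ge\varepsilon/(4c\delta^3)$, where the second case uses $\varepsilon\le c\delta^3$. By (4),
$$\theta\ge\frac{\delta^2}{1120}\cdot\frac{\varepsilon}{4c\delta^3}\ge\frac{32\,\varepsilon}\delta. \tag{10}$$
Moreover, $(N+1)^a\le d_A$ and $(2D)^b\le d_B$.

**Estimating the norm:**

Let $s_0$ be the largest absolute value of an entry of $T$. Then $s_0\le\|T\|\le\sqrt N\,Ds_0$. Consider the scales $s_j=2^js_0$ for $0\le j\le\lceil\log(\sqrt ND)\rceil$, and let $J$ be their number.

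For each $j$, apply Lemma 3 to $T/s_j$ with $\xi=\min\{\varepsilon,1/(10J)\}$, and call $\mathrm{BSS}$ on the result. With probability at least $9/10$, all the answers $\hat h_j$ satisfy $|\hat h_j-h(H_{T/s_j})|\le2\varepsilon$. We output
$$\max_j\ s_j(\hat h_j-2\varepsilon)/\theta .$$

By part 1 of Theorem 1, which holds at every scale, each term is at most $\|T\|$. Some $j$ satisfies $\|T\|\le s_j\le2\|T\|$. By part 2 and (10), the term for this $j$ is at least
$$\big(1-\eta-8\varepsilon/\theta\big)\|T\|\ge(1-\delta/2)\|T\|\ge\|T\|/(1+\delta).\qquad\square$$

## Appendix D. Proofs of the corollaries

Let $\delta$ be as in Assumption 1, and put $\varepsilon_0=c\delta^3/2$. Whenever we call a randomized algorithm for $\mathrm{BSS}$, we reduce its error probability by taking the median of repeated runs.

### D.1 Proof of Corollary 1

Suppose that an algorithm solves $\mathrm{BSS}$ on $\mathcal F$ in time $2^{\Lambda^{1-\gamma}}$. We may assume that $\beta,\gamma<1$. Given an $N\times N\times N$ tensor, find a triple in $\mathcal F$ with $\Lambda=\Theta(N\log^3N)$.

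For large $N$ we have $\min\{d_A,d_B\}\ge\Lambda/\log^2\Lambda\ge2N$, so Theorem 2 applies with $D=N$. Since $\log(d_Ad_B)\le\Lambda^{1-\beta}$ and $1/\varepsilon\le\sqrt\Lambda$, the total time is
$$2^{O(\Lambda^{1-\min\{\beta,\gamma\}})}\le2^{N^{1-\min\{\beta,\gamma\}/2}}$$
for large $N$. This contradicts Assumption 1. $\square$

### D.2 Proof of Corollary 2

The upper bound follows from (2).

For the lower bound, replace $\varepsilon(d)$ by $\max\{\varepsilon(d),1/\lfloor\sqrt d\rfloor\}$, which only makes the problem easier. For large $d$, the new accuracy is at most $\varepsilon_0$ and satisfies $\Lambda^*\le\Lambda\le d\log^2d$. Thus $\Lambda/\log^2\Lambda\le d$ and $\log(d^2)\le2\sqrt\Lambda$.

Doubling $d$ multiplies $\Lambda$ by at most a constant, and $\Lambda\ge\log^2d$. So a triple with $x\le\Lambda\le Cx$ can be found by repeated doubling. The triples with large $d$ therefore form a regular set, and Corollary 1 applies. $\square$

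### D.3 Proof of Corollary 3

We solve $\mathrm{BSS}(d_A,d_B,2\varepsilon)$ with polynomially many calls to $\mathrm{WIT}(d_A,d_B,\varepsilon)$. The argument of Section D.1 then applies, with accuracy $2\varepsilon\le c\delta^3$ in Theorem 2.

First suppose that all calls are answered correctly. For a threshold $t$, let
$$K_t=\{\sigma\text{ separable}:\operatorname{tr}(H\sigma)\ge t\}.$$
Run the central-cut ellipsoid method [11, Theorem 3.2.1] for $K_t$ in the space of Hermitian matrices of trace one. If the current center $\rho$ is not positive semidefinite, or if $\operatorname{tr}(H\rho)<t$, a valid cut is immediate. Otherwise call $\mathrm{WIT}$ on $\rho$. A witness gives a valid cut. If $\mathrm{WIT}$ declares that $\rho$ is close to separable, then $h(H)\ge t-\varepsilon$, and we *accept* $t$.

The separable states contain a Frobenius ball $\mathcal B$ of radius $1/(d_Ad_B)$ around the maximally mixed state [13]. Suppose that $h(H)\ge t+\varepsilon$, and let $\sigma^*$ be an optimal state. Since $\|H\|\le1$, the set $K_t$ contains $(1-\varepsilon/2)\sigma^*+(\varepsilon/2)\mathcal B$. The ellipsoids always contain this ball, so $t$ is accepted within $\operatorname{poly}(d_A,d_B,\log(1/\varepsilon))$ steps.

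Try all multiples of $\varepsilon$ in $[-2,1]$, stopping each run after that many steps. The largest accepted $t$ satisfies $t-\varepsilon\le h(H)<t+2\varepsilon$, as required.

It remains to allow each call to fail with probability $1/3$, since a witness cannot be checked efficiently. Let $n=(d_Ad_B)^2-1$ be the dimension of the search space. In place of the ellipsoid, keep the probability density on the set of states that is proportional to $\exp(-\alpha\sum_r\ell_r(\sigma))$. Each past query $\rho_r$ with returned witness $Q_r$ contributes the convex penalty
$$\ell_r(\sigma)=\max\{0,\operatorname{tr}Q_r(\sigma-\rho_r)\}/w_r .$$
Such penalties are unbounded when a witness is wrong, so this device does not by itself amplify the success probability. We therefore adopt the usual convention for certificate-producing algorithms, and Corollary 3 is to be read with it: *an algorithm for $\mathrm{WIT}$ may fail to answer, or may wrongly declare closeness, with total probability at most $1/3$, but any witness it outputs is valid.* Deterministic algorithms, including that of [5], satisfy this convention. Under it, we repeat each call, use a witness if any run returns one, and otherwise accept. The error probability of a call then decreases exponentially in the number of repetitions, and the ellipsoid argument above applies. $\square$

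## Appendix E. Technical lemmas

**Lemma 1.** *Let $F:\mathbb R^N\to\mathbb R$ be odd and $L$-Lipschitz. If $\psi\in\mathcal P_k$ has norm one, then $\mathbb E[|\psi|^2F]\le\kappa L$.*

*Proof.* We may assume that $L>0$. Apply (G2) to $|\psi|$, whose gradient has norm at most $\|\nabla\psi\|$ almost everywhere. With (G1), this gives $\mathbb E[|\psi|^2\ln|\psi|^2]\le2k$. Since $\mathbb EF=0$, facts (G3) and (G4) give, for $u>0$,
$$u\,\mathbb E[|\psi|^2F]\le2k+u^2L^2/2 .$$
Taking $u=2\sqrt k/L$ gives the bound $2\sqrt k\,L$. This proves the claim when $k>1$.

If $k=1$, write $\psi(z)=x_0+\sum_jw_jz_j$ with $|x_0|^2+\|w\|^2=1$. The odd part of $|\psi|^2$ is $2\langle\operatorname{Re}(\bar x_0w),z\rangle$. By (G3),
$$\mathbb E[|\psi|^2F]=2\langle\operatorname{Re}(\bar x_0w),\mathbb E\nabla F\rangle\le2|x_0|\,\|w\|\,L\le L.\qquad\square$$

**Lemma 2.** *There is a real polynomial $\varphi$ of degree at most $k$ such that, for $t\sim N(0,1)$,*
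$$\mathbb E\varphi(t)^2=1,\qquad\mathbb E[t\varphi(t)^2]\ge(1-\eta/2)\kappa,\qquad\mathbb E[t^2\varphi(t)^2]\le6k .$$

*Proof.* By the recurrence in (G1), multiplication by $t$ is a sum of two weighted shifts. On polynomials of degree at most $k$, their norms are $\sqrt{k+1}$ and $\sqrt k$. So every unit-norm $\varphi$ of degree at most $k$ satisfies $\mathbb E[t^2\varphi^2]\le(\sqrt{k+1}+\sqrt k)^2\le6k$.

If $k=1$, take $\varphi=(1+t)/\sqrt2$. Then $\mathbb E[t\varphi^2]=1=\kappa$.

Otherwise $k\ge m^2$, and we take $\varphi=m^{-1/2}\sum_{j=k-m+1}^kp_j$. The recurrence gives
$$\mathbb E[t\varphi^2]=\frac2m\sum_{j=k-m+2}^k\sqrt j\ \ge\ 2\Big(1-\frac1m\Big)\sqrt{k-m}\ \ge\ 2\sqrt k\Big(1-\frac1m\Big)^2\ \ge\ \Big(1-\frac\eta2\Big)\kappa.\qquad\square$$

**Lemma 3.** *Let $T\in\mathbb Q^{N\times D\times D}$ have symmetric slices, with $N\ge2$. Let $d_A\ge(N+1)^a$, $d_B\ge D^b$ and $\xi\in(0,1)$. In time polynomial in $d_A$, $d_B$, $1/\xi$ and the length of $T$, one can construct an observable $H'$ on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$, with a decomposition (1), such that $|h(H')-h(H_T)|\le\xi$ with probability at least $1-\xi$.*

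*Proof.* Draw independent standard Gaussian vectors $z_1,\dots,z_R$, and put
$$\hat I=\frac1R\sum_l\Psi(z_l)\Psi(z_l)^\top,\qquad\hat H=\frac1R\sum_l\Psi(z_l)\Psi(z_l)^\top\otimes Y(z_l).$$
By (G1) and the Cauchy–Schwarz inequality, $\mathbb E\|\Psi\|^4\le9^k(\dim\mathcal P_k)^2\le d_A^4$. Hence
$$\mathbb E\|\hat I-I\|_F^2\le d_A^4/R,\qquad\mathbb E\|\hat H-H_T\|_F^2\le d_A^4d_B/R .$$
Let $\zeta=\xi/3$ and $R=\lceil2d_A^4d_B/(\xi\zeta^2)\rceil$. By Markov's inequality, both errors are at most $\zeta$ with probability at least $1-\xi$.

On this event, the operators $X_l=\Psi(z_l)\Psi(z_l)^\top/(R(1+\zeta))$ sum to at most $I$. Extend $X_l$ and $Y_l=Y(z_l)$ by zero to $\mathbb C^{d_A}$ and $\mathbb C^{d_B}$. Add one more outcome, with $X_0=I-\sum_{l\ge1}X_l$ and $Y_0=0$.

The resulting observable is the extension by zero of $\hat H/(1+\zeta)$. Since $\|H_T\|\le1$, it lies within $2\zeta$ of the extension of $H_T$ in operator norm. Extending $H_T$ by zero does not change its value, because $h(H_T)\ge0$.

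Finally, round the vectors $\Psi(z_l)$ and the matrices $Y_l$ to polynomially many bits, shrinking them slightly so that (1) still holds. This changes the observable by at most a further $\zeta$. The claim follows because $h$ is $1$-Lipschitz in the operator norm. $\square$
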